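# Diffusions with Piecewise Constant Characteristics: Strong Realizations Beyond Triple Collisions, and a Non-Brownian Filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n\ge2$, real numbers $g_1,\dots,g_n$ and positive numbers $\sigma_1,\dots,\sigma_n$, we study the diffusion in $\mathbb R^n$ with generator
$$\mathcal L=\sum_{i=1}^n\sum_{k=1}^n\mathbf 1_{\{x_i\text{ has rank }k\}}\Big(\frac{\sigma_k^2}{2}\frac{\partial^2}{\partial x_i^2}+g_k\frac{\partial}{\partial x_i}\Big).$$
For general parameters, strong constructions of this process have been available only up to the first triple collision. We prove that its covariance matrix always has a square root, constant on each of the $n!$ chambers, for which the Itô equation has a pathwise unique, strong solution for all time and from every initial point. In particular, the filtration of the process is Brownian. The equation is a multidimensional *perturbed Tanaka equation*.

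We also show that this conclusion fails for general diffusions with piecewise constant characteristics. We construct a uniformly elliptic planar diffusion, with covariance constant on finitely many sectors, which is not a strong solution for any square root and any number of driving Brownian motions.

## 1. Introduction

Fix an integer $n\ge2$, drifts $g_1,\dots,g_n\in\mathbb R$ and volatilities $\sigma_1,\dots,\sigma_n>0$. For $x\in\mathbb R^n$, let $\pi_x$ be the permutation with $x_{\pi_x(1)}\ge\dots\ge x_{\pi_x(n)}$, ties being resolved in favor of the smaller index. Thus $\pi_x(k)$ is the *name* of the coordinate with *rank* $k$. The sets $\{x:\pi_x=\pi\}$ are called *chambers*. Our subject is the diffusion with dynamics
$$dX_i(t)=\sum_{k=1}^n\mathbf 1_{\{\pi_{X(t)}(k)=i\}}\big(g_k\,dt+\sigma_k\,dB_i(t)\big),\qquad i=1,\dots,n,\tag{1.1}$$
where $B_1,\dots,B_n$ are independent Brownian motions. Write $\mathbf G(x)$ for its drift vector and $\mathcal A(x)$ for its covariance matrix. Every equation
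$$dX(t)=\mathbf G(X(t))\,dt+\Sigma(X(t))\,dW(t),\qquad \Sigma\Sigma^\top=\mathcal A,\tag{1.2}$$
describes the same process in distribution. The system (1.1) corresponds to the diagonal square root.

Informally, $n$ particles move on the line, and each takes its drift and volatility from its current place in the race. For some volatilities, three or more of them meet at one point. Can a Brownian motion decide the order in which they come out, or does such a collision create randomness of another kind? Does the answer change when the chambers are replaced by arbitrary polyhedra?

Bass & Pardoux (1987) proved that the martingale problem is well-posed whenever the drift is bounded and measurable, and the covariance is positive definite and constant on each of finitely many polyhedra. For $n=2$, Fernholz, Ichiba, Karatzas & Prokaj (2013), hereafter [FIKP], showed that (1.1) is strongly solvable. They also determined which piecewise constant square roots make (1.2) strongly solvable, using the theorem of Prokaj (2013) on the perturbed Tanaka equation. They asked whether strength holds in the whole Bass–Pardoux class.

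For $n\ge3$, Ichiba, Karatzas & Shkolnikov (2013) solved (1.1) strongly up to the first triple collision, and conjectured that strength is lost afterwards. Triple collisions are absent exactly when $k\mapsto\sigma_k^2$ is concave (Sarantsev 2015). Strength is indeed lost in a degenerate system studied by Ichiba & Karatzas (2022). Later work treats infinite systems of ranked particles (Banerjee, Budhiraja & Rudzis 2025) and state-dependent coefficients (Guérin & Krell 2026). The strong existence theorems of Boutiah & Kinzebulatov (2026) and Luo & Zhao (2026) require $\nabla\Sigma$ to be locally square-integrable, which excludes jumps across hyperplanes.

Our first result gives a strong construction with no restriction on collisions.

**Theorem 1.1.** *For every $n\ge2$ and all $\sigma_1,\dots,\sigma_n>0$, there is an $n\times n$ square root $\Sigma$ of $\mathcal A$, constant on each chamber, with the following property. For all drifts $g_1,\dots,g_n$ and every initial point, equation (1.2) has a pathwise unique, strong solution on $[0,\infty)$, and $X$ and $W$ generate the same filtration. In particular, the natural filtration of the process (1.1) is generated by an $n$-dimensional Brownian motion.*

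The root is constructed in section 2 and the theorem is proved in sections 3–5. The proof also covers rank-based correlations and drifts that depend on both names and ranks, and it gives a stability estimate (Theorem 5.1). Our root is not diagonal, so we do not decide the conjecture about (1.1) itself.

Our second result, proved in section 6, answers the question of [FIKP] in the negative for all square roots at once.

**Theorem 1.2.** *There is a positive definite matrix function $a$ on $\mathbb R^2$, constant on each of finitely many sectors, such that the filtration of a Brownian motion, of finite or countable dimension, carries no continuous local martingale $X$ with $d\langle X\rangle(t)=a(X(t))\,dt$.*

*Thus $dX=\Sigma\,dW$ has no strong solution, for any initial point and any square root $\Sigma$ of $a$, even a rectangular or path-dependent one. The natural filtration of the diffusion with covariance $a$ is not Brownian.*

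Adding independent Brownian coordinates gives examples in all higher dimensions. There is no such example on the line, by Nakao (1972).

Non-Brownian filtrations have been obtained from path-dependent drifts (Dubins, Feldman, Smorodinsky & Tsirelson 1996), from path-dependent time changes (Émery & Schachermayer 1999a), and from Walsh's Brownian motion, which is degenerate (Tsirelson 1997). We use Tsirelson's method of comparing two highly correlated copies. In the other direction, Émery & Schachermayer (1999b) and Cox & Robinson (2023) studied weak solutions whose filtrations are nevertheless Brownian.

The proof of Theorem 1.1 borrows several ideas. At a single collision we use the local time method of Le Gall (1983), as [FIKP] do. The names in two solutions are compared in the manner of the monotone coupling and height functions that Wilson (2004) used for card shuffling. The induction on the set of active collisions resembles that of Güntürk & Thao (2019) for products of projections.

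Systems such as (1.1) come from stochastic portfolio theory; see Fernholz (2002), Banner, Fernholz & Karatzas (2005) and Ichiba et al. (2011).

## 2. Square Roots

Fix a symmetric positive definite $n\times n$ matrix $\Gamma$, with smallest eigenvalue $\lambda$ and largest eigenvalue $\Lambda$. A *frame* is a family of vectors $v_k(\pi)\in\mathbb R^m$, indexed by ranks $k$ and permutations $\pi$, such that $v_k(\pi)\cdot v_l(\pi)=\Gamma_{kl}$. Given real numbers $b_k(\pi)$, and writing $\pi_t=\pi_{X(t)}$, we consider
$$dX_i(t)=\sum_{k=1}^n\mathbf 1_{\{\pi_t(k)=i\}}\big(b_k(\pi_t)\,dt+v_k(\pi_t)\cdot dW(t)\big),\qquad i=1,\dots,n,\tag{2.1}$$
where $W$ is an $m$-dimensional Brownian motion. This equation has a weak solution by the Bass–Pardoux theorem. With $\Gamma=\operatorname{diag}(\sigma_k^2)$ and $b_k\equiv g_k$, it is the general equation (1.2) with a root constant on each chamber.

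For $1\le k\le n-1$, put
$$w_k(\pi)=v_k(\pi)-v_{k+1}(\pi),\qquad s_k(\pi)=\operatorname{sgn}\big(\pi(k+1)-\pi(k)\big).$$
The vector $w_k$ drives the gap between ranks $k$ and $k+1$. Its length does not depend on $\pi$. The sign $s_k$ records whether the smaller of the two names is ahead.

Suppose that neither the frame nor the drift depends on $\pi$. Then exchanging two names after they meet produces a second solution, as in Tanaka's equation. We perturb this frame so that the noise of each gap depends on its own sign, and much less on anything else.

**Definition 2.1.** Let $0<\varepsilon\le\min(1,\sqrt\lambda/4)$. A frame is *$\varepsilon$-sorting* if there are $\eta_1,\dots,\eta_{n-1}\in(0,1]$ such that, for all $k,\pi,\pi'$,
$$|v_k(\pi)-v_k(\pi')|\le\varepsilon,\tag{2.2}$$
$$|w_k(\pi)-w_k(\pi')|\ \begin{cases}\ \ge\eta_k&\text{if }s_k(\pi)\ne s_k(\pi'),\\[2pt] \ \le\zeta_k:=\exp\{-1/(\varepsilon\eta_k^2)\}&\text{if }s_k(\pi)=s_k(\pi').\end{cases}\tag{2.3}$$

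Such frames exist for every admissible $\varepsilon$.

**Example 2.1** (Additional noise, $m=2n-1$). For small $h>0$, let $y_1,\dots,y_n\in\mathbb R^n$ have Gram matrix $\Gamma_{kl}-h^2(n-\max(k,l))$. With $e_l$ the standard basis of $\mathbb R^{n-1}$, set
$$v_k(\pi)=\Big(y_k,\ h\sum_{l=k}^{n-1}s_l(\pi)e_l\Big).$$
This is a frame, and $w_k(\pi)=(y_k-y_{k+1},\,h\,s_k(\pi)e_k)$. It is $\varepsilon$-sorting, with $\eta_k=2h$, once $2h\sqrt n\le\varepsilon$.

**Example 2.2** (Rotations, $m=n$). Let $y_1,\dots,y_n\in\mathbb R^n$ have Gram matrix $\Gamma$, and put $z_k=y_k-y_{k+1}$. Orthonormalize $z_1,\dots,z_{n-1}$ in this order to get $u_1,\dots,u_{n-1}$, and complete these by $u_n$ to an orthonormal basis. Let $Q_k(\alpha)$ be the rotation by the angle $\alpha$ in the plane of $u_k$ and $u_n$. For small positive angles $\alpha_k$, set
$$v_k(\pi)=Q_1\big(s_1(\pi)\alpha_1\big)\cdots Q_{n-1}\big(s_{n-1}(\pi)\alpha_{n-1}\big)\,y_k .$$
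The rotations $Q_l$ with $l>k$ fix $z_k$. Hence
$$\big|w_k(\pi)-Q_k(s_k(\pi)\alpha_k)z_k\big|\le|z_k|\sum_{l<k}\alpha_l .$$
Also $|Q_k(\alpha_k)z_k-Q_k(-\alpha_k)z_k|=2\eta_k$, where $\eta_k:=|z_k\cdot u_k|\sin\alpha_k>0$. The frame is therefore $\varepsilon$-sorting if
$$2\sqrt\Lambda\sum_l\alpha_l<\varepsilon,\qquad 2|z_k|\sum_{l<k}\alpha_l<\min(\eta_k,\zeta_k)\quad\text{for all }k.$$
This is achieved by choosing $\alpha_{n-1},\alpha_{n-2},\dots,\alpha_1$ small enough, in that order.

## 3. Analysis of the Ranks

In sections 3–5 the frame is $\varepsilon$-sorting. We set $\beta=\max_{k,\pi}|b_k(\pi)|$ and fix exponents
$$q=1-\frac{\lambda}{2\Lambda},\qquad q<p<1 .$$
Positive constants $c,C$ depend only on $n,\Gamma,p$. Constants $C_t$ may also depend on $t$. None of them depends on $\varepsilon$, the frame, the drift or the initial points.

For a solution of (2.1), let $R_1\ge\dots\ge R_n$ be the ranked coordinates, $G_k=R_k-R_{k+1}$ the gaps, and $I_k(t)=\{\pi_t(1),\dots,\pi_t(k)\}$ the set of the $k$ leading names. By the occupation time formula, ties occupy a set of times of Lebesgue measure zero.

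The sum $R_1+\dots+R_k$ is a convex function of $X$, and is locally linear where $G_k>0$. Applying Itô's formula to mollifications of this function and passing to the limit, we obtain the familiar dynamics (cf. Banner & Ghomrasni 2008)
$$dG_k=(b_k-b_{k+1})(\pi_t)\,dt+w_k(\pi_t)\cdot dW+2\,dL_k-dL_{k-1}-dL_{k+1}.\tag{3.1}$$
Here $L_0=L_n=0$, and each $L_k$ is continuous, nondecreasing, and grows only on $\{G_k=0\}$.

### 3.1 Pairs of Solutions

We compare two solutions $X,X'$ driven by the same $W$, and use primes for quantities attached to $X'$. The induction will be on the set of gaps that are allowed to close.

**Definition 3.1.** Let $J\subseteq\{1,\dots,n-1\}$. A *$J$-pair* consists of two such solutions with deterministic initial points, together with a bounded stopping time $T$, such that $\beta^2T\le\varepsilon^2$ and, for every $k\notin J$,
$$I_k(0)=I_k'(0),\qquad G_k\wedge G_k'>0\ \text{ on }[0,T).$$

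The class of $J$-pairs is invariant under Brownian scaling, which changes the drift but not $\beta^2T$. If a $J$-pair is restarted at a stopping time $\tau<T$, it is conditionally a $J$-pair with lifetime $T-\tau$. We use both facts freely, working on the canonical space of $(X,X',W)$. All drift terms will be controlled by
$$\beta u\le\varepsilon\sqrt u,\qquad 0\le u\le T.\tag{3.2}$$

The gaps outside $J$ cut the ranks into intervals, which we call *blocks*. Before $T$, each block is occupied by a fixed set of names, the same for both solutions. Let $\bar X$ and $\bar R$ be obtained from $X$ and $R$ by subtracting from each coordinate the average over its block. Then $\bar X$ is the orthogonal projection of $X$ on a subspace of dimension $|J|$.

With $\Delta_k=G_k-G_k'$ and $c_k=k(n-k)$, we measure the discrepancy of the pair in three ways:
$$D=\bar X-\bar X',\qquad N=\sum_{k\in J}c_k|\Delta_k|,\qquad A(t)=\int_0^{t\wedge T}\mathbf 1_{\{\pi_u\ne\pi_u'\}}\,du .$$
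Order statistics are Lipschitz functions, and the gaps in $J$ determine $\bar R$ linearly. So, up to time $T$,
$$|\bar R-\bar R'|\le CN,\qquad N\le C|D|,\qquad\text{and}\qquad |D|\le CN\ \text{ when }\pi_t=\pi_t'.\tag{3.3}$$

If $\pi_t\neq\pi_t'$, two names $i,j$ in one block are ordered oppositely in $X$ and $X'$. The dispersion vector of $D_i-D_j$ is then within $2\varepsilon$ of a nonzero integer combination of the $v_k(\pi_t)$. Such a combination has length at least $\sqrt\lambda$. Consequently
$$d\operatorname{tr}\langle D\rangle\ge c\,dA .\tag{3.4}$$

Let $F_k$ be the difference between the two solutions of the integrated $dt$ and $dW$ terms in (3.1), and put $F^*(t)=\max_k\sup_{u\le t}|F_k(u)|$. The coefficients of $X-X'$ and of $F_k$ vanish when $\pi_t=\pi_t'$. The Burkholder–Davis–Gundy inequality, (2.2) and (3.2) therefore give, for stopping times $\tau\le T$,
$$\mathbb E\sup_{t\le\tau}|D(t)-D(0)|^p\le C\,\mathbb EA(\tau)^{p/2},\qquad \mathbb EF^*(\tau)^p\le C\varepsilon^p\,\mathbb EA(\tau)^{p/2}.\tag{3.5}$$
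The first bound also holds with $X-X'$ in place of $D$.

### 3.2 Occupation and Hitting Times

Let $\psi_\delta$ be the even, convex $C^1$ function with $\psi_\delta(0)=0$ and $\psi_\delta''=\delta^{-1}\mathbf 1_{[-\delta,\delta]}$. It satisfies $0\le\psi_\delta(y)\le|y|$ and $|\psi_\delta'|\le1$.

**Lemma 3.1.** *Each member of a $J$-pair has the following properties.*

*(a) If $Z$ is the orthogonal projection of $X$ on a subspace of dimension at least two, then for $r>0$,*
$$\mathbb E\int_0^{t\wedge T}\mathbf 1_{\{|Z|\le r\}}\,du\le C\,t^{q/2}\,r^{2-q}.$$

*(b) For distinct names $i,j,l$ and $0<\delta\le r\le1$,*
$$\frac1\delta\,\mathbb E\int_0^{t\wedge T}\mathbf 1_{\{|X_i-X_j|\le\delta,\ |X_j-X_l|\le r\}}\,du\le C_t\,r^{1-q}.$$

*(c) If $\tau$ is the first zero of $G_k$, then $\mathbb E(\tau\wedge T)^{p/2}\le C\,G_k(0)^p$.*

*Proof.* (a) Put $\varrho=(|Z|^2+r^2)^{1/2}$. The covariance of $Z$ has at least two eigenvalues, all in $[\lambda,\Lambda]$. So the drift of $\varrho^q$ is at least
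$$\frac q2\big(\lambda-(1-q)\Lambda\big)\varrho^{q-2}-C\beta\varrho^{q-1}\ \ge\ c\,\varrho^{q-2}-C\beta^{2-q},$$
by Young's inequality. By (3.2), $\beta^{2-q}(t\wedge T)\le t^{q/2}$. The expected increment of $\varrho^q$ is at most $\mathbb E|Z(t\wedge T)-Z(0)|^q\le Ct^{q/2}$. This proves (a).

(b) Let $Z=(X_i-X_j,\,X_j-X_l)$. This is an invertible linear image of a projection as in (a), so the time $\Theta$ it spends in $\{|z|\le3r\}$ before $t\wedge T$ satisfies $\mathbb E\Theta\le C_tr^{2-q}$. Take a smooth $\chi:\mathbb R^2\to[0,1]$, equal to one on $[-1,1]^2$ and zero outside $[-2,2]^2$. The process $\psi_\delta(Z_1)\chi(Z/r)$ takes values in $[0,2r]$, and its drift is at least
$$c\,\delta^{-1}\mathbf 1_{\{|Z_1|\le\delta,\,|Z_2|\le r\}}-C(r^{-1}+\beta)\mathbf 1_{\{|Z|\le3r\}}.$$
Since $\beta\Theta\le\sqrt\Theta$, the left side of (b) is at most $C_t(r+r^{1-q}+r^{1-q/2})$.

(c) Before $\tau$, equation (3.1) gives $G_k(t)\le G_k(0)+|w_k|B(t)+2\beta t$ for a Brownian motion $B$. The first passage formula for Brownian motion with drift yields $\mathbb P(\tau>t)\le CG_k(0)(t^{-1/2}+\beta)$. The event $\{T>t\}$ is empty unless $\beta\le t^{-1/2}$. Hence $\mathbb P(\tau\wedge T>t)\le CG_k(0)t^{-1/2}$, and (c) follows because $p<1$. ∎

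### 3.3 Contraction of the Gaps

Apart from the error $F^*$, any movement of $\Delta$ lowers $N$.

**Lemma 3.2.** *For a $J$-pair, $k\in J$ and $0\le u\le t\le T$,*
$$N(t)\le N(0)-|\Delta_k(u)-\Delta_k(0)|+CF^*(t).$$

*Proof.* On $[0,T]$ we have $L_l=L_l'=0$ for $l\notin J$. Thus $(G_l)_{l\in J}$ solves the Skorokhod problem $G_l=f_l+2L_l-L_{l-1}-L_{l+1}$ for a continuous input $f$. Likewise $G'$ solves it for an input $f'$, and $f-f'=\Delta(0)+F$.

The reflection matrix is $2(I-P)$, where $P$ is nonnegative with spectral radius less than one. By Harrison & Reiman (1981), the problem therefore has a unique solution for every continuous input starting in the orthant. Let $(\tilde G,\tilde L)$ be the solution for the input $f'+F$.

The one-dimensional reflection formula shows that the numbers $d_l=\sup_{[0,t]}|\tilde L_l-L_l'|$ satisfy $2d_l-d_{l-1}-d_{l+1}\le F^*(t)$ for $l\in J$. Multiply by $c_l$ and sum over $J$, using
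$$2c_l-c_{l-1}-c_{l+1}=2.\tag{3.6}$$
This gives $\sum_ld_l\le CF^*(t)$, hence $\sup_{[0,t]}|\tilde G-G'|\le CF^*(t)$.

Now set $H=G-\tilde G$ and $K=L-\tilde L$. Then $H_l=\Delta_l(0)+2K_l-K_{l-1}-K_{l+1}$ is continuous and of finite variation. We claim that
$$d|H_l|\le-2|dK_l|+|dK_{l-1}|+|dK_{l+1}| .$$
On $\{H_l\ne0\}$ this holds because $H_l\,dK_l\le0$. On $\{H_l=0\}$ both $dH_l$ and $d|H_l|$ vanish, so $2\,dK_l=dK_{l-1}+dK_{l+1}$ there, and the claim holds again. Summing with weights $c_l$ and using (3.6),
$$\sum_{l\in J}c_l|H_l(t)|\le N(0)-2\sum_{l\in J}\int_0^t|dK_l|\le N(0)-|H_k(u)-H_k(0)| .$$
Finally, $|H-\Delta|\le CF^*(t)$ on $[0,t]$. ∎

## 4. Analysis of the Names

Two solutions may have nearly equal ranked positions while their names are arranged differently. We now control this situation. We abbreviate $s_k=s_k(\pi_t)$ and $s_k'=s_k(\pi_t')$.

### 4.1 A Single Gap

The next lemma is a quantitative form of uniqueness for the perturbed Tanaka equation.

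**Lemma 4.1.** *Consider a $J$-pair and $k\in J$. Let $\tau\le t\wedge T$ be a stopping time such that the gaps adjacent to the $k$th are positive on $[0,\tau)$ in both solutions. Then, for every $\delta>0$,*
$$\frac1\delta\,\mathbb E\int_0^\tau\mathbf 1_{\{s_k\ne s_k',\ G_k+G_k'\le\delta\}}\,du\le C\big(G_k(0)+G_k'(0)\big)+C_t\,\varepsilon .\tag{4.1}$$
*Moreover, if $J=\{k\}$ and $D(0)=0$, then $A(T)=0$.*

*Proof.* We drop the index $k$, and write $w=w_k(\pi_u)$, $w'=w_k(\pi_u')$. Before $\tau$, the ranks $k,k+1$ of $X$ are held by two fixed names $i<j$. Then $Y:=X_i-X_j$ equals $sG$, and $dY=s\,w\cdot dW+O(\beta)\,du$. Define $Y'$ in the same way from $X'$, and let $U=Y-Y'$.

On $\{s\ne s'\}$ we have $|U|=G+G'$, and $\langle U\rangle$ grows at the rate $|w+w'|^2\in[c,C]$. On $\{s=s'\}$ its rate is at most $\zeta^2$.

For $h>0$, the second-order term in Itô's formula for $\varrho=(Y^2+Y'^2+h^2)^{1/2}$ is at least $\frac12\varrho^{-3}|G'w-Gw'|^2$. Since $|w|=|w'|$,
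$$|G'w-Gw'|^2=(G-G')^2|w|^2+GG'|w-w'|^2\ge\tfrac14(G+G')^2|w-w'|^2 .$$
The expected increment of $\varrho$ and its first-order drift are both at most $C\sqrt t$ in absolute value. Letting $h\downarrow0$ and using (2.3), we get
$$\mathbb E\int_0^\tau\frac{\mathbf 1_{\{s\ne s'\}}}{|U|}\,du\le\frac{C\sqrt t}{\eta^2}.\tag{4.2}$$

Let $\varphi$ be the even $C^1$ function with $\varphi(0)=0$ and
$$\varphi''(y)=\varepsilon\eta^2\,|y|^{-1}\,\mathbf 1_{\{\zeta^2\le|y|\le\zeta\}},$$
in the manner of Yamada & Watanabe (1971). Because $\varepsilon\eta^2\log(1/\zeta)=1$, we have $|\varphi'|\le1$ and $|y|-\zeta\le\varphi(y)\le|y|$. Note also that $\zeta\le\varepsilon$.

Apply Itô's formula to $\varphi(U)$. By (4.2), the second-order term contributes at most $C\varepsilon\sqrt t$ in expectation on $\{s\neq s'\}$. On $\{s=s'\}$ it contributes at most $\varepsilon t$. The drift contributes at most $C\varepsilon\sqrt t$, by (3.2). Hence
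$$\mathbb E|U(\tau)|\le|U(0)|+C_t\,\varepsilon .$$
Itô's formula for $\psi_\delta(U)$ bounds the left side of (4.1) by $C\,\mathbb E|U(\tau)|+C_t\varepsilon$. This proves (4.1).

Finally, let $J=\{k\}$ and $D(0)=0$, and take $\tau=T$. Now $U(0)=0$, and $s=s'$ is equivalent to $\pi_u=\pi'_u$. So both coefficients of $U$ vanish on $\{s=s'\}$. By (4.2), $\int_0^T\mathbf 1_{\{U>0\}}U^{-1}\,d\langle U\rangle<\infty$. The occupation time formula and the right-continuity of local time in the space variable show that $U$ accumulates no local time at zero; this is Le Gall's argument.

A Girsanov transformation with bounded integrand makes $U(\cdot\wedge T)$ a martingale. By Tanaka's formula, $|U(\cdot\wedge T)|$ is then a nonnegative martingale starting at zero. Thus $U\equiv0$ on $[0,T]$, and $cA(T)\le\langle U\rangle(T)=0$. ∎

### 4.2 All the Gaps

**Proposition 4.1.** *Let $0<\delta\le1/16$ and $\varepsilon\le\delta^2$. Consider a $J$-pair and a stopping time $\tau\le t\wedge T$ such that $N\le\delta^3$ on $[0,\tau)$. Then*
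$$\mathbb E|D(\tau)|\le C|D(0)|+C_t\,\delta^{(1-q)/4}.$$

It will be essential that the first constant does not depend on $t$.

*Proof.* • We first show that, for $k\in J$,
$$\frac1\delta\,\mathbb E\int_0^\tau\mathbf 1_{\{G_k\le\delta,\ s_k\ne s_k'\}}\,du\le C_t\,\delta^{(1-q)/4}.\tag{4.3}$$
Put $r=\delta^{1/4}$. Let $\hat G$ be the minimum of the gaps $G_l$ with $l\in J\cap\{k-1,k+1\}$, or $+\infty$ if there are none. By Lemma 3.1(b), the times with $\hat G<r$ contribute at most $C_tr^{1-q}$.

Cover the remaining times by successive intervals $[\alpha_j,\gamma_j)$. Each begins when $G_k\le\delta$ and $\hat G\ge r$, and ends when $\hat G\le r/2$ or at $\tau$. Over each interval completed before $\tau$, the process $X$ moves by at least $r/4$. Since $\mathbb E\sum_j|X(\gamma_j)-X(\alpha_j)|^2\le Ct$, the expected number of intervals is at most $C_t/r^2$.

On each interval the adjacent gaps are positive in both solutions, because $N\le\delta^3<r/2$. At its start, $G_k+G_k'\le3\delta$. The same bound holds whenever $G_k\le\delta$. Lemma 4.1, with $3\delta$ in place of $\delta$, shows that each interval contributes at most $C_t(\delta+\varepsilon)$ in conditional expectation. The total is at most $C_t\delta/r^2=C_t\delta^{1/2}$, and (4.3) follows.

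• Next we introduce height functions. For a block and a threshold $j\in\{1,\dots,n\}$, let
$$\mu=\sum_i\big(\boldsymbol\delta_{\bar X_i}-\boldsymbol\delta_{\bar X_i'}\big),\qquad h(y)=\mu((-\infty,y]),$$
where the sum of point masses runs over the names $i\le j$ in that block. Since $\mu$ has total mass zero, the classical energy identity gives
$$\int h(y)^2\,dy=-\frac12\iint|y-z|\,\mu(dy)\,\mu(dz).\tag{4.4}$$
Let $\mathcal E$ be the sum of these quantities over all blocks and thresholds.

The function $h$ is integer-valued, so $|h|\le h^2\le n|h|$. Moreover $|\sum_iD_i|\le\int|h|\le\sum_i|D_i|$, with sums over the same names. The partial sums $\sum_iD_i$ determine $D$, and therefore
$$c|D|\le\mathcal E\le C|D|.\tag{4.5}$$

Fix a smooth, even, convex function $\phi$ equal to $|y|$ for $|y|\ge1$, and put $\phi_\delta(y)=\delta\phi(y/\delta)$. Define $\mathcal E_\delta$ by replacing $|y-z|$ with $\phi_\delta(y-z)$ in (4.4). Then $|\mathcal E_\delta-\mathcal E|\le C\delta$, and $\mathcal E_\delta$ is a smooth function of $(X,X')$ with gradient bounded by $C$. The drifts contribute at most $C\varepsilon\sqrt t$ to its increment.

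• To compute the second-order term, fix a block and a threshold, and label the atoms of $\mu$ by their current ranks. Set
$$\xi_k=\mathbf 1_{\{\pi_u(k)\le j\}}-\mathbf 1_{\{\pi_u'(k)\le j\}} .$$
The particles of rank $k$ in the two solutions have centered positions within $C\delta^3$ of each other, by (3.3). Their dispersion vectors are within $C\varepsilon$ of each other, by (2.2). Since $|\phi_\delta''|\le C/\delta$ and $|\phi_\delta'''|\le C/\delta^2$, the second-order term equals
$$-\frac14\sum_{k,l}\xi_k\xi_l\,\phi_\delta''(R_k-R_l)\,|v_k(\pi_u)-v_l(\pi_u)|^2+O(\delta),\tag{4.6}$$
where $k,l$ run over the ranks of the block.

The terms with $k=l$ vanish. A term with $|k-l|\ge2$ is nonzero only when three particles lie within distance $\delta$. By Lemma 3.1(b), these terms contribute at most $C_t\delta^{1-q}$ after integration and expectation.

A term with ranks $k,k+1$ is positive only if $G_k\le\delta$ and $\xi_k\xi_{k+1}=-1$. In that case one solution has a name $\le j$ at rank $k$ and a name $>j$ at rank $k+1$, while the other has the reverse. Hence $s_k\ne s_k'$, and (4.3) applies.

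Altogether $\mathbb E\,\mathcal E(\tau)\le\mathcal E(0)+C_t\delta^{(1-q)/4}$. We conclude by (4.5). ∎

### 4.3 The Names Follow the Ranks

**Proposition 4.2.** *There are $\theta,\varepsilon_1>0$, depending only on $n,\Gamma,p$, such that for $\varepsilon\le\varepsilon_1$ every $J$-pair satisfies*
$$\mathbb EA(S)^{p/2}\le C|D(0)|^p,\qquad\text{where }S=T\wedge\inf\{u\ge0:N(u)\ge\theta|D(u)|\}.$$

*Proof.* If $D(0)=0$, then $S=0$. Otherwise we scale so that $|D(0)|=1$. By (3.3), if $\theta$ is small then $\pi_u\ne\pi_u'$ on $[0,S)$. For $K>1$ and $t>0$, let
$$\tau=S\wedge t\wedge\inf\{u:|D(u)|=K\}.$$
Itô's formula for $|D|^2$, with (3.4) and (3.2), gives $\mathbb E\tau\le C(K^2+K\varepsilon\sqrt t)$. If $\theta K\le\delta^3$ and $\varepsilon\le\delta^2$, Proposition 4.1 and Markov's inequality yield
$$\mathbb E\big[|D(\tau)|^p;\,\tau<S\big]\le K^{p-1}\big(C+C_t\delta^{(1-q)/4}\big)+CK^p\,\frac{K^2+K\varepsilon\sqrt t}{t}.$$
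Choose $K$ large, then $t$ large, then $\delta$ small, and finally $\theta$ and $\varepsilon_1$ small. Since $p<1$, the right side can be made at most $1/2$.

Repeat this step, rescaling each time. We obtain stopping times $0=\tau_0\le\tau_1\le\dots\le S$ with
$$\mathbb E\big[|D(\tau_j)|^p;\,\tau_j<S\big]\le2^{-j},\qquad \tau_{j+1}-\tau_j\le t\,|D(\tau_j)|^2\,\mathbf 1_{\{\tau_j<S\}}.$$
If $\tau_j<S$ for all $j$, then almost surely $D(\tau_j)\to0$, which forces $\tau_j\to S$. Subadditivity of $y\mapsto y^{p/2}$ now gives $\mathbb EA(S)^{p/2}\le2t^{p/2}$. ∎

## 5. Synthesis

We now combine the contraction of the gaps with the control of the names.

**Proposition 5.1.** *There is $\varepsilon_0>0$, depending only on $n,\Gamma,p$, such that for $\varepsilon\le\varepsilon_0$ every $J$-pair satisfies*
$$\mathbb EA(T)^{p/2}\le C|D(0)|^p.\tag{5.1}$$

*Proof.* We use induction on $|J|$. If $J$ is empty, then $\pi_t=\pi_t'$ before $T$, and $A(T)=0$. Let $J$ be nonempty and assume (5.1) for all smaller sets. We take $\varepsilon_0\le\varepsilon_1$, and decrease it at each of the finitely many stages of the induction.

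*Step 1: Equalizing one gap.* Fix $k\in J$. Let $\tau$ be the first zero of $G_k\wedge G_k'$, and $\hat\tau$ the first zero of $\Delta_k$ at or after $\tau$. Here and below, all stopping times are capped at $T$. We claim that
$$\mathbb EA(\hat\tau)^{p/2}\le C|D(0)|^p.\tag{5.2}$$

We first bound $A(\tau)$. If $I_k(0)=I_k'(0)$, the solutions form a $(J\setminus\{k\})$-pair with lifetime $\tau$. Its discrepancy is an orthogonal projection of $D$, so the induction hypothesis gives $\mathbb EA(\tau)^{p/2}\le C|D(0)|^p$.

If $I_k(0)\ne I_k'(0)$, choose $i\in I_k(0)\setminus I_k'(0)$ and $j\in I_k'(0)\setminus I_k(0)$. These names belong to the same block, and at time zero
$$G_k+G_k'\le(X_i-X_j)+(X_j'-X_i')=D_i-D_j\le2|D| .$$
The same bound for $A(\tau)\le\tau$ then follows from Lemma 3.1(c).

In both cases (3.5) gives $\mathbb E|D(\tau)|^p\le C|D(0)|^p$. On $\{\tau<T\}$, one of $G_k(\tau),G_k'(\tau)$ is zero and the other is at most $C|D(\tau)|$. By continuity, $\Delta_k$ vanishes no later than the next zero of this other gap. A second use of Lemma 3.1(c) proves (5.2).

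*Step 2: Reaching the diagonal.* Let $T_0$ be the first zero of $D$. We claim that
$$\mathbb EA(T_0)^{p/2}\le C|D(0)|^p.\tag{5.3}$$

Let $S_0$ be the time $S$ of Proposition 4.2. Given $S_j$, set $S_{j+1}=S_j$ if $S_j=T$ or $N(S_j)=0$. Otherwise choose the least $k\in J$ with $|\Delta_k(S_j)|\ge n^{-3}N(S_j)$; one exists because $\sum_kc_k\le n^3$. Run Step 1 for this $k$, and let $S_{j+1}$ be the first time from then on at which $N\ge\theta|D|$.

Put $u_j=\mathbb E[N(S_j)^p;\,S_j<T]$. Proposition 4.2, (3.5) and (3.3) give $u_0\le C|D(0)|^p$. On $\{S_j<T\}$ we have $|D(S_j)|\le N(S_j)/\theta$. So (5.2), (3.5) and Proposition 4.2 yield
$$\mathbb E\big(A(S_{j+1})-A(S_j)\big)^{p/2}\le Cu_j.\tag{5.4}$$

If a nontrivial cycle ends before $T$, the chosen $\Delta_k$ has vanished during it. Lemma 3.2 then gives
$$N(S_{j+1})\le(1-n^{-3})N(S_j)+CF^*,$$
where $F^*$ refers to the pair restarted at $S_j$ and run until $S_{j+1}$. By (3.5) and (5.4),
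$$u_{j+1}\le\big((1-n^{-3})^p+C\varepsilon^p\big)u_j .$$
The constant $C$ does not depend on $\varepsilon$. For $\varepsilon_0$ small, the $u_j$ therefore decay geometrically. It follows that $D(\lim_jS_j)=0$ almost surely on $\{\lim_jS_j<T\}$, so $T_0\le\lim_jS_j$. Summing (5.4) and adding the bound for $A(S_0)$ proves (5.3).

*Step 3: Staying on the diagonal.* Restarting at $T_0$, it remains to prove that $D(0)=0$ implies $A(T)=0$. For $|J|=1$ this is part of Lemma 4.1. Let $|J|\ge2$, and put $\nu=\inf\{t:A(t)>0\}$. Then $D(\nu)=0$. We claim that
$$\bar X(\nu)=0\quad\text{almost surely on }\{\nu<T\}.\tag{5.5}$$
Indeed, if $\bar X(\nu)\ne0$, then $G_k(\nu)=G_k'(\nu)>0$ and $I_k(\nu)=I_k'(\nu)$ for some $k\in J$. For a positive length of time after $\nu$, the solutions form a $(J\setminus\{k\})$-pair with zero initial discrepancy. By the induction hypothesis $A$ does not grow during that time, contrary to the definition of $\nu$.

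Fix $\delta>0$ and let $\nu_1=\nu$. Given $\nu_j$, let $\nu_j'=(\nu_j+\delta^2)\wedge T$, and let $\nu_j''$ be the first zero of $D$ at or after $\nu_j'$. Put $\nu_{j+1}=\inf\{t:A(t)>A(\nu_j'')\}$. Since $T$ is bounded, say by $t_0$, only finitely many $\nu_j$ are less than $T$, and
$$A(T)=\sum_j\big(A(\nu_j'')-A(\nu_j)\big).$$
On $\{\nu_j<T\}$ we have $D(\nu_j)=0$. So (3.5) and (5.3) give
$$\mathbb E\big(A(\nu_j'')-A(\nu_j)\big)^{p/2}\le C\delta^p\,\mathbb P(\nu_j<T).$$

By (5.5), also $\bar X(\nu_j)=0$ on $\{\nu_j<T\}$. By Doob's inequality and (3.2), there is a constant $C_1$ such that, with conditional probability at least $1/2$, we have $|\bar X|\le C_1\delta$ throughout $[\nu_j,\nu_j']$. These intervals do not overlap, and all but the last have length $\delta^2$. Lemma 3.1(a) gives
$$\frac12\sum_j\mathbb P(\nu_j<T)\le1+\delta^{-2}\,\mathbb E\int_0^T\mathbf 1_{\{|\bar X|\le C_1\delta\}}\,du\le1+C_{t_0}\delta^{-q}.$$
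Thus $\mathbb EA(T)^{p/2}\le C\delta^p+C_{t_0}\delta^{p-q}$. Since $p>q$, letting $\delta\downarrow0$ completes the proof. ∎

### 5.1 Strength for All Time

**Theorem 5.1.** *Let the frame be $\varepsilon$-sorting with $\varepsilon\le\varepsilon_0$. For any drifts $b_k(\pi)$ and any initial point, equation (2.1) has a pathwise unique, strong solution on $[0,\infty)$. The solutions starting at $x$ and $x'$ satisfy*
$$\mathbb E\sup_{u\le t}|X(u)-X'(u)|^p\le C|x-x'|^p\qquad\text{whenever }\beta^2t\le\varepsilon^2.\tag{5.6}$$
*If $m=n$, then $X$ and $W$ generate the same filtration.*

*Proof.* Any two solutions with the same $W$ form a $J$-pair with $J=\{1,\dots,n-1\}$ and $T=t$. Hence (5.6) follows from Proposition 5.1 and (3.5). Applying it on successive time intervals gives pathwise uniqueness. Together with weak existence, this gives strong existence by Yamada & Watanabe (1971). If $m=n$, the dispersion matrix is invertible, so $W$ can be recovered from $X$ by stochastic integration. ∎

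Theorem 1.1 follows by taking $\Gamma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$ and the frame of Example 2.2. Its last assertion holds because (1.1) and (1.2) have the same law, and being Brownian is a property of the natural filtration that depends only on this law.

### 5.2 Discussion

The inequalities in Example 2.2 are strict. So, in the manifold of all $n\times n$ roots that are constant on chambers, the strongly solvable ones contain a nonempty open set. The closure of this set contains a frame independent of $\pi$, for which pathwise uniqueness fails.

For $n=2$, the criterion of [FIKP] says that strength holds exactly when the two values of $w_1$ differ. This is the first line of (2.3). Our additional conditions keep the ranks of two solutions close, and make the two solutions sort colliding names by the same rule. We do not claim that they are necessary.

## 6. Strength, Lost

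We now prove Theorem 1.2. The notation of this section is independent of the preceding ones.

Use polar coordinates $(r,\phi)$ in the plane, with $e(\phi)=(\cos\phi,\sin\phi)^\top$, and let
$$a_*(\phi)=\tfrac12\big(I+e(\phi)e(\phi)^\top\big).$$
This matrix has radial variance $1$ and tangential variance $1/2$. The radial part of the corresponding diffusion is a Bessel process of dimension $3/2$, which visits the origin. Piecewise constant diffusions that visit a vertex already appear in Bass & Pardoux (1987).

For a large integer $M$, divide the plane into the sectors $\phi_j\le\phi<\phi_{j+1}$, where $\phi_j=2\pi j/M$ and $0\le j<M$. On the $j$th sector set
$$a^\circ=a_*(\phi_j),\qquad \kappa=\begin{cases}M^{-1}&\text{if }\phi<\phi_j+2\pi/M^2,\\ M^{\,j+1}&\text{otherwise,}\end{cases}\qquad a=\kappa\,a^\circ .\tag{6.1}$$
We assign the angle $0$ to the origin. Then $a$ is positive definite and constant on each of $2M$ sectors. We shall show that it has the property in Theorem 1.2 for all large $M$.

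The thin, slow sectors make the average speed close to one. The fast sectors have widely different speeds, which prevents two copies of the process from being appreciably correlated.

A *coupling* is a continuous martingale $(X,X')$ in $\mathbb R^4$ with deterministic initial point such that $d\langle X\rangle=a(X)\,dt$ and $d\langle X'\rangle=a(X')\,dt$. Nothing is assumed about the cross-variation. We write
$$D=X-X',\qquad T_r=\inf\{t:|X(t)|=r\},\qquad \theta=1/10,\qquad K=10^8 .$$

The radial and tangential variances of $a^\circ$ are $1+O(M^{-2})$ and $\frac12+O(M^{-2})$. For large $M$, Itô's formula therefore shows that $|X|^{1/4}$ is a supermartingale up to $T_0$. Since $X$ leaves every bounded set,
$$\mathbb P(T_r<T_0)\le\big(|X(0)|/r\big)^{1/4}\ \text{ for }r>|X(0)|,\qquad\text{and}\qquad T_0<\infty\ \text{ a.s.}\tag{6.2}$$

### 6.1 The Limit of Many Sectors

**Proposition 6.1.** *For all sufficiently large $M$, every coupling with $|X(0)|\le1$ and $|D(0)|\ge\theta$ satisfies*
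$$\mathbb P\Big(\sup_{t\le T_K}|D(t)|\ge\theta K\Big)\ge0.9 .$$

*Proof.* Suppose this fails for a sequence of couplings with $M\to\infty$. Then $|D(0)|<\theta K$ along the sequence, so we may assume that the initial points converge. We identify enough properties of a limit to reach a contradiction.

• *The clocks average out.* Let $C(t)=\int_0^t\kappa(X)\,du$ and $Z=X\circ C^{-1}$. Then
$$d\langle Z\rangle=a^\circ(Z)\,du,\qquad C^{-1}(t)=\int_0^t\kappa(Z)^{-1}\,du .$$
The angular average of $1/\kappa$ over $[\phi_j,\phi_{j+1})$ is $1+O(1/M)$. So its average $\bar m$ over the circle is also $1+O(1/M)$. Moreover, there is a periodic $C^1$ function $g$ with $g''=1/\kappa-\bar m$ and $|g|+|g'|=O(1/M)$.

The function $f=r^2g(\phi)$ has a Lipschitz gradient. In the polar frame, its Hessian has diagonal entries $2g$ and $2g+g''$, and off-diagonal entry $g'$. Since $g''=O(M)$,
$$\operatorname{tr}(a^\circ\nabla^2f)=\tfrac12\big(1/\kappa-1\big)+O(1/M).$$
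Itô's formula holds for functions with Lipschitz gradient when the covariance is bounded and uniformly positive definite (Krylov 1980, §2.10). We have $f=O(r^2/M)$ and $\nabla f=O(r/M)$. It follows that $C^{-1}(t)\to t$, and hence $C(t)\to t$, locally uniformly in probability. The same holds for the clock of $X'$.

The processes $Z$ are tight, and $X-Z\to0$ locally uniformly in probability. Thus the couplings are tight. When continuous local martingales converge in law, the limit is a local martingale and the brackets converge jointly with the processes (Jacod & Shiryaev 2003, §§VI.6 and IX.1).

Let $(Y,Y')$ be a subsequential limit. The covariance of $Y$ lies between $\frac12I$ and $I$, so $Y$ spends zero time at the origin. Since $a^\circ\to a_*$ uniformly elsewhere, $d\langle Y\rangle=a_*(Y)\,dt$. Likewise $d\langle Y'\rangle=a_*(Y')\,dt$.

• *The limits are orthogonal until they meet.* Suppose $X$ and $X'$ lie in sectors with different indices $j$. Their speeds $\kappa,\kappa'$ either both equal $1/M$, or differ by a factor of at least $M$. By the Kunita–Watanabe inequality, each entry of their cross-variation then has density at most
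$$\sqrt{\kappa\kappa'}\le M^{-1/2}(\kappa+\kappa')+M^{-1}$$
in absolute value. The time integral of the right side tends to zero, by the convergence of the clocks. Testing against continuous functions with compact support, we see that $\langle Y,Y'\rangle$ does not charge the times when $Y,Y'$ are nonzero and have different angles.

When their angles agree, the semimartingale $\Pi=\det(Y,Y')$ vanishes, while
$$d\langle\Pi\rangle\ge\tfrac12\big(|Y|-|Y'|\big)^2dt .$$
Since $\int\mathbf 1_{\{\Pi=0\}}d\langle\Pi\rangle=0$, the pair spends zero time at distinct points of the same ray. The cross-variation is absolutely continuous. It therefore vanishes up to the first meeting time $S$ of $Y$ and $Y'$.

• *The limits never meet.* Up to $S$, the process $|Y|^2+|Y'|^2$ is a squared Bessel process of dimension $3$ with positive initial value. So they cannot first meet at the origin.

On a small disc away from the origin, a branch of $\Psi(re^{i\phi})=re^{i\sqrt2\phi}$ is a diffeomorphism which turns the covariance $a_*$ into the identity. Before $S$, and while both processes lie in this disc, $(\Psi(Y)-\Psi(Y'))/\sqrt2$ is a planar Brownian motion with bounded drift. It does not hit zero, by Girsanov's theorem. Using countably many discs and rational starting times, we get $S=\infty$.

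• *Conclusion.* We now have $\operatorname{tr}\langle Y-Y'\rangle(t)=3t$ for all $t$. The first time $\tau$ at which $|Y-Y'|=2\theta K$ thus satisfies $\mathbb E\tau\le\frac43\theta^2K^2$. By Doob's inequality,
$$\mathbb P\Big(\sup_{t\le\tau}|Y(t)-Y(0)|\ge K/2\Big)\le\frac{4}{K^2}\cdot\frac32\,\mathbb E\tau\le8\theta^2=0.08 .$$
Consider the set of pairs of paths $(y,y')$ for which some $t$ satisfies $|y(t)-y'(t)|>\theta K$ and $\sup_{u\le t}|y(u)|<K$. This set is open, and has probability at least $0.92$ under the limit law. The portmanteau theorem gives the desired contradiction. ∎

### 6.2 From Small Scales to Large

Fix $M$ so large that (6.2) and Proposition 6.1 hold. For $c>0$, let $\mathcal C_c$ be the class of couplings whose $4\times4$ covariance matrix is always at least $cI$. Since $a$ depends only on the angle, this class is invariant under Brownian scaling. It is also stable under restarting at stopping times.

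**Proposition 6.2.** *For every $c>0$, every coupling in $\mathcal C_c$ with $X(0)=0$ satisfies*
$$\mathbb P\Big(\sup_{t\le T_1}|D(t)|\ge\theta\Big)\ge\frac12 .$$

*Proof.* Let $\mathfrak p$ be the infimum of these probabilities, with $X'(0)$ arbitrary. We first check that $\mathfrak p>0$. We may assume $|D(0)|<\theta$.

Let $z_0=(0,0,2\theta,0)$ and $\varrho=|(X,D)-z_0|$, so that $\theta<\varrho(0)<3\theta$. The covariance of $(X,D)$ is bounded and uniformly positive definite. Hence $\varrho^{-\gamma}$ is a local submartingale away from $z_0$, for some large $\gamma$ depending on $c$ and $M$. By optional stopping, $\varrho$ reaches $\theta$ before $4\theta$ with probability at least $3^{-\gamma}-4^{-\gamma}$. On this event $|D|$ reaches $\theta$ before $T_1$. So $\mathfrak p>0$.

By scaling, $\mathfrak p$ is also the infimum of $\mathbb P(\sup_{t\le T_K}|D(t)|\ge\theta K)$ over the same couplings. We bound this probability by making two attempts to reach a state with $|X|\le1$ and $|D|\ge\theta$ before $T_K$.

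The first attempt lasts until $T_1$, and succeeds with probability at least $\mathfrak p$. If it fails, (6.2) shows that $X$ returns to the origin before $T_K$ with conditional probability at least $0.99$. A second attempt then succeeds with conditional probability at least $\mathfrak p$. After a success we apply Proposition 6.1. Therefore
$$\mathfrak p\ge0.9\,\big(\mathfrak p+0.99\,(1-\mathfrak p)\,\mathfrak p\big).$$
Dividing by $\mathfrak p>0$ gives $0.99\,(1-\mathfrak p)\le1/9$. In particular $\mathfrak p\ge1/2$. ∎

The bound in Proposition 6.2 does not depend on $c$. An arbitrarily small independent component in the noise thus separates the two copies by a fixed distance, with a fixed probability.

*Proof of Theorem 1.2.* Suppose that $X=\Phi(W)$ is a continuous local martingale in the filtration of a Brownian motion $W$, with $d\langle X\rangle=a(X)\,dt$. It is a square-integrable martingale, because $a$ is bounded. By martingale representation, $dX=H(t,W)\,dW$ for a predictable $H$ with $HH^\top=a(X)$.

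Let $\tilde W$ be an independent copy of $W$. For $0<\rho<1$, put
$$W^\rho=\rho W+\sqrt{1-\rho^2}\,\tilde W,\qquad X^\rho=\Phi(W^\rho).$$
The cross-variation of $X$ and $X^\rho$ has density $\rho\,H(t,W)H(t,W^\rho)^\top$. So their joint covariance dominates $(1-\rho)\operatorname{diag}(a(X),a(X^\rho))$, and $(X,X^\rho)\in\mathcal C_c$ with $c=(1-\rho)/(2M)$.

Let $\tau$ be the first time after $T_0$ at which $|X|=1$. By (6.2) it is finite, and it does not depend on $\rho$. Proposition 6.2, applied at time $T_0$, gives
$$\mathbb P\Big(\sup_{t\le\tau}|X(t)-X^\rho(t)|\ge\theta\Big)\ge\frac12\qquad\text{for all }\rho<1.\tag{6.3}$$

On the other hand, let $X(t)=\sum_k\Xi_k$ be the Wiener chaos expansion of $X(t)$. Then
$$\mathbb E|X(t)-X^\rho(t)|^2=2\sum_k(1-\rho^k)\,\mathbb E|\Xi_k|^2\longrightarrow0\qquad\text{as }\rho\uparrow1 .$$
By Doob's inequality, $X^\rho\to X$ locally uniformly in probability. This contradicts (6.3).

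The remaining assertions follow. A strong solution of $dX=\Sigma\,dW$ would be such a martingale. So would the diffusion itself, if its natural filtration were generated by a Brownian motion. ∎
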